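\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem*{PropD}{Proposition D}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathbb N}
\newcommand{\clC}{\widehat{\C}}
\newcommand{\cD}{\overline{\D}}
\newcommand{\bd}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Escaping boundary points of Baker domains]{Escaping boundary points of Baker domains of arbitrary degree and connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

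\begin{abstract}
Let $U$ be an invariant Baker domain of a meromorphic map $f$. We prove that if the Green function of $U$ stays bounded on pairs of consecutive points of an orbit, then almost every point of $\bd U$, in the sense of harmonic measure, escapes to infinity. This covers every simply connected Baker domain of hyperbolic or simply parabolic type, with no assumption on the degree or on the Denjoy--Wolff point. For these domains we also show that typical boundary orbits escape at essentially the same rate as interior ones. The hypothesis is optimal: we construct simply connected Baker domains whose hyperbolic step tends to zero as slowly as we wish, and whose inner function is non-recurrent, but where almost every boundary orbit is neither escaping nor dense.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Let $f:\C\to\clC$ be a transcendental meromorphic map and let $\mathcal I(f)$ be its \emph{escaping set}, consisting of the points at which all the iterates $f^n$ are defined and tend to $\infty$. An \emph{invariant Baker domain} is a component $U$ of the Fatou set with $f(U)\subset U\subset\mathcal I(f)$. We ask when the boundary points of $U$ escape as well. The words ``almost every'' refer to the harmonic measure $\omega(z,\cdot)$ on $\bd U$, and $\varrho_U$ denotes the hyperbolic distance. See \cite[Section~6.6]{BR} for a survey of this problem.

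If $U$ is simply connected and $\varphi:\D\to U$ is a Riemann map, then $g=\varphi^{-1}\circ f\circ\varphi$ is an inner function, whose iterates converge to a \emph{Denjoy--Wolff point} $p\in\bd\D$. The \emph{hyperbolic step} $\varrho_U(f^{n+1}(z),f^n(z))$ is non-increasing in $n$. Its limit is positive if $U$ is of \emph{hyperbolic} or \emph{simply parabolic} type, and zero if $U$ is of \emph{doubly parabolic} type, independently of $z\in U$ (see \cite{Cow,BFJK15}).

Rippon and Stallard showed that almost every boundary point escapes when interior orbits grow fast enough \cite{RS11}, and when $f$ is entire and univalent on $U$ \cite{RS18}. Their first argument works whenever $\sum_n|f^n(z)|^{-1/2}<\infty$; see \cite[Remark~1.1]{BFJK19} and, for a general setting, \cite{BEFRS}. Bara\'nski, Fagella, Jarque and Karpi\'nska \cite[Theorem~A]{BFJK19} obtained the same conclusion for simply connected domains of hyperbolic or simply parabolic type, provided that $g$ extends holomorphically across $p$, which is the case if $f$ has finite degree on $U$. Without this proviso, Jov\'e \cite{Jov} showed that the boundary map is non-recurrent and observed that almost every boundary orbit converges to the prime end corresponding to $p$. As she points out, this does not by itself give escape, because the impression of that prime end may contain finite points.

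Our first result removes both the assumption on $g$ and the assumption of simple connectivity. We write $G$ for the Green function of $U$.

\begin{ThmA}
Let $U$ be an invariant Baker domain of a meromorphic map $f$, and suppose that
\begin{equation}\label{eq:hyp}
G(f^{n+1}(z),f^n(z))\not\to\infty\quad\text{as }n\to\infty
\end{equation}
for some $z\in U$. Then
\[
\sum_{n=0}^\infty\omega\big(z,\{\zeta\in\bd U:|f^n(\zeta)|\le R\}\big)<\infty\qquad\text{for every }R>0,
\]
and $\mathcal I(f)\cap\bd U$ has full harmonic measure. In particular, this holds for every simply connected invariant Baker domain of hyperbolic or simply parabolic type.
\end{ThmA}

The last sentence follows from the formula $G=\ln\coth(\varrho_U/2)$, valid in simply connected domains. For such domains we can also compare the rates of escape.

\begin{ThmB}
Let $U$ be a simply connected invariant Baker domain of a meromorphic map $f$, of hyperbolic or simply parabolic type, and let $z\in U$. Then for almost every $\zeta\in\bd U$,
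\[
\limsup_{n\to\infty}\frac{\big|\ln|f^n(\zeta)|-\ln|f^n(z)|\big|}{\ln\ln|f^n(z)|}\le2 .
\]
\end{ThmB}

Thus $\ln|f^n(\zeta)|\sim\ln|f^n(z)|$, however slowly the interior orbit escapes. We do not know whether the constant $2$ can be lowered.

It is natural to expect more. By the dichotomy of Aaronson and Doering--Ma\~n\'e \cite{Aar78,DM} (see \cite[Theorem~1.2]{BEFRS}), almost every orbit of $g$ in $\bd\D$ tends to $p$ if $\sum_n(1-|g^n(0)|)<\infty$, and almost every orbit is dense otherwise. The results of \cite{BFJK19} suggest that the same series decides whether a typical orbit in $\bd U$ is escaping or dense. We show that this is false. In fact, the positivity of the limiting step in Theorem~A cannot be replaced by any lower bound which tends to zero.

\begin{ThmC}
Let $\varepsilon_n>0$ be a sequence tending to $0$. There exist a meromorphic map $f$, a simply connected invariant Baker domain $U$ of $f$ of doubly parabolic type, and a point $z\in U$, such that:
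\begin{itemize}
\item[(a)] $\varrho_U(f^{n+1}(z),f^n(z))\ge\varepsilon_n$ and $\varrho_U(f^n(z),z)\ge n\varepsilon_n$ for all large $n$;
\item[(b)] $\sum_n(1-|g^n(0)|)<\infty$, so almost every orbit of $g$ in $\bd\D$ tends to $p$;
\item[(c)] the orbit of almost every point of $\bd U$ is neither escaping nor dense in $\bd U$.
\end{itemize}
\end{ThmC}

\begin{rem}
By (a), no prescribed subexponential rate of decay of $1-|g^n(0)|$ forces a positive measure set of boundary points to escape. Our construction uses poles in an essential way, and Theorem~C makes no claim about entire maps.
\end{rem}

Finally, in multiply connected domains the Green function in \eqref{eq:hyp} cannot be traded for the hyperbolic distance.

\begin{PropD}
There is a meromorphic map $f$ with an invariant Baker domain $U$ and a point $z\in U$, such that $\varrho_U(f^{n+1}(z),f^n(z))\not\to0$ while $\mathcal I(f)\cap\bd U$ has harmonic measure zero.
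\end{PropD}

As in \cite{RS11}, escape is deduced from the Borel--Cantelli Lemma. The new input is that the sum of the harmonic measures $\omega(f^n(z),\cdot)$ is the Riesz measure of $\sum_nG(f^n(z),\cdot)$, and that this function is bounded away from the orbit. In the disc, such a bound is essentially Cowen's result that orbits with positive step are interpolating sequences \cite[Section~4]{Cow}. For general domains we use a counting argument on dyadic squares, inspired by a lemma of Benjamini and Schramm \cite{BS}. Theorem~C relies on approximation theory, which was brought into the subject in \cite{EL}; attracting basins were used to confine Baker domains, for instance, in \cite{RR}.

Section~2 collects the tools we need. Theorems~A and~B are proved in Section~3, Theorem~C in Section~4, and Proposition~D in Section~5.

\section{Preliminaries}

\subsection*{Notation}
We write $\D(z,r)$ and $\cD(z,r)$ for the open and closed discs, and $[z,w]$ for a straight segment. Hyperbolic metrics have curvature $-1$. The letters $c,C$ stand for positive constants which may change from line to line.

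\subsection*{Green function and harmonic measure}
We refer to \cite{Ran,Tsu} for the potential theory below. Let $U$ be an invariant Baker domain of $f$. The Julia set has positive Hausdorff dimension \cite{Sta}, so $\bd U$ is non-polar and $G$ and $\omega$ are well defined (see also \cite[Theorem~A]{FJ}). The map $f$ does not increase $\varrho_U$, and
\begin{equation}\label{eq:sub}
G(f(z),f(w))\ge G(z,w).
\end{equation}
If $\pi:\D\to U$ is a universal covering with deck group $\Gamma$, then Myrberg's formula reads
\begin{equation}\label{eq:myr}
G(\pi(w),\pi(w'))=\sum_{\alpha\in\Gamma}\ln\coth\big(\varrho_\D(w,\alpha w')/2\big).
\end{equation}

We extend $G(z,\cdot)$ by its upper limit on $\bd U$ and by zero outside $\overline U$. The extension is subharmonic in $\clC\setminus\{z\}$ with Riesz measure $\omega(z,\cdot)$, and vanishes on $\bd U$ outside a polar set. When applying the maximum principle to bounded functions we may disregard polar subsets of the boundary. By Jensen's formula, if $u$ is subharmonic in $\D(\zeta,t)$ with Riesz measure $\mu$, then
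\begin{equation}\label{eq:jensen}
\mu(\cD(\zeta,s))\ln(t/s)\le\sup u-\inf u\qquad\text{for }0<s<t.
\end{equation}
We use two forms of Beurling's projection theorem. First, if $u\le1$ is subharmonic in $\D(0,t)$ and every circle $|w|=s<t$ contains a point where $u\le0$, then
\begin{equation}\label{eq:beur}
u(w)\le2(|w|/t)^{1/2}.
\end{equation}
Second, there is an absolute constant $M$ such that if $U$ is simply connected and $\D\not\subset U$, then
\begin{equation}\label{eq:beur2}
\omega(u,\cD(0,M))\ge1/2\qquad\text{for }u\in U\cap\D.
\end{equation}

Apart from countably many prepoles, $f^n$ is continuous at the points of $\bd U$ and maps them to $\bd U$. The subordination principle \cite[Theorem~4.3.8]{Ran}, applied to a Borel set $E\subset\bd U$ and to its complement, gives
\begin{equation}\label{eq:inv}
\omega(z,f^{-n}(E))=\omega(f^n(z),E).
\end{equation}

\subsection*{Inner functions}
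Boundary values of $g$ and $\varphi$ are understood as radial limits. The relation $f^n\circ\varphi=\varphi\circ g^n$ holds almost everywhere on $\bd\D$.

\begin{thm}[\cite{Aar78,Aar81,DM}]\label{thm:adm}
Let $g$ be an inner function with Denjoy--Wolff point $p\in\bd\D$. If $\sum_n(1-|g^n(0)|)<\infty$, then $g^n\to p$ almost everywhere on $\bd\D$. If $g$ is of doubly parabolic type, then it is exact, and hence ergodic, on $\bd\D$.
\end{thm}

\subsection*{Approximation}
We need the following classical theorems (see e.g.~\cite{Gai}).

\begin{thm}\label{thm:approx}
Let $F$ be continuous on a closed set $K$ and holomorphic in its interior.
\begin{itemize}
\item[(a)] {\rm(Arakelyan)} If $K\subset\C$ and $\clC\setminus K$ is connected and locally connected at $\infty$, then $F$ is a uniform limit on $K$ of entire functions.
\item[(b)] {\rm(Mergelyan, Runge)} If $K\subsetneq\clC$ is compact and $\clC\setminus K$ has finitely many components, then $F$ is a uniform limit on $K$ of rational functions whose poles lie in any prescribed subset of $\clC\setminus K$ meeting each of these components.
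\end{itemize}
\end{thm}

\section{Proof of Theorems~A and~B}

In this section $U$ and $z$ are as in Theorem~A. We set
\[
z_n=f^n(z),\qquad\delta_n=\dist(z_n,\bd U),\qquad\Delta_n=\D(z_n,\delta_n/2).
\]
By \eqref{eq:hyp} and \eqref{eq:sub}, there is $C_0$ with $G(z_n,z_{n+1})\le C_0$ for all $n$. Both theorems will follow from the next estimate.

\begin{prop}\label{prop:main}
There is a constant $C$ such that for every finite set $I\subset\N$,
\[
\sum_{n\in I}G(z_n,w)\le C\qquad\text{for }w\notin\bigcup_{n\in I}\Delta_n.
\]
\end{prop}

We begin with the local geometry of the orbit.

\begin{lem}\label{lem:local}
There are constants $N,C_1$ such that for every $n$:
\begin{itemize}
\item[(a)] $z_m\in\overline{\Delta_n}$ for at most $N$ indices $m$;
\item[(b)] $G(z_n,w)\le C_1$ for $w\notin\Delta_n$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\pi:\D\to U$ be a universal covering with $\pi(0)=z_0$ and deck group $\Gamma$, and let $h:\D\to\D$ be a lift of $f$. Write $\varrho=\varrho_\D$, $w_n=h^n(0)$, $L=\varrho(0,w_1)$, $\gamma=[0,w_1]$ and $\gamma_n=h^n(\gamma)$. The curve $\gamma_n$ joins $w_n$ to $w_{n+1}$ and has hyperbolic diameter at most $L$.

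\emph{Step 1: there is $\ell_0>0$ with $\varrho(w,\alpha w)\ge\ell_0$ for all $w\in\bigcup_n\gamma_n$ and $\alpha\in\Gamma\setminus\{\mathrm{id}\}$.}
Let $w\in\gamma_n$ and $\ell=\varrho(w,\alpha w)$. The points $\alpha^jw_{n+1}$, $0\le j\le1/\ell$, are distinct and lie within distance $2L+1$ of $w_n$. So \eqref{eq:myr} gives $C_0\ge\ell^{-1}\ln\coth(L+1/2)$.

\emph{Step 2: there is $\sigma>0$ with $\varrho(w_n,w_{n+k})\ge\sigma$ for all $n\ge0$, $k\ge1$.}
This is a rescaling argument of Pommerenke \cite{Pom79}. Let $\sigma=\lim_n\varrho(w_n,w_{n+1})$, which is positive by \eqref{eq:myr}. Since $z_n\to\infty$, the map $h$ has no fixed point. Pass to the upper half-plane, with the Denjoy--Wolff point at $\infty$, so that $\Im h(w)\ge\Im w$. Conjugate $h$ by the real affine map sending $i$ to $w_n$. A subsequence of these conjugates converges to a self-map $\tau$ with $\Im\tau(w)\ge\Im w$ and
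\[
\varrho(\tau^j(i),\tau^{j+k}(i))=\lim_{n\to\infty}\varrho(w_n,w_{n+k})=\inf_n\varrho(w_n,w_{n+k}).
\]
In particular $\varrho(i,\tau(i))=\varrho(\tau(i),\tau^2(i))=\sigma$. By the Schwarz--Pick Lemma $\tau$ is an automorphism, so $\tau(w)=\lambda w+b$ with $\lambda\ge1$. For such maps $\varrho(i,\tau^k(i))\ge\varrho(i,\tau(i))=\sigma$.

\emph{Step 3: for $\varepsilon=\min(\sigma,\ell_0/2)$ and all $m\ge0$, $k\ge1$,}
\begin{equation}\label{eq:sep}
\max_{w\in\gamma}\varrho_U\big(\pi(h^m(w)),\pi(h^{m+k}(w))\big)\ge\varepsilon.
\end{equation}
Otherwise, applying the iterates of $f$, we get $\varrho_U(\pi(w),\pi(h^k(w)))<\varepsilon$ on the connected set $X=\bigcup_{n\ge m}\gamma_n$. The relatively open sets $\{w\in X:\varrho(h^k(w),\alpha w)<\varepsilon\}$, $\alpha\in\Gamma$, then cover $X$, and they are pairwise disjoint by Step~1. So one of them equals $X$, and the corresponding $\alpha$ is not the identity by Step~2. Hence
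\[
\ell_0\le\varrho(w_n,\alpha w_n)\le kL+\varepsilon\qquad\text{for }n\ge m.
\]
These inequalities confine $w_n$ to a bounded neighbourhood of the axis of $\alpha$ if $\alpha$ is hyperbolic, and to the region between two horocycles at its fixed point if $\alpha$ is parabolic. Both sets are relatively compact modulo $\langle\alpha\rangle$, which contradicts $z_n\to\infty$.

\emph{Step 4: proof of} (a).
Let $A_n$ be an automorphism of $\D$ with $A_n(w_n)=0$. If $z_m\in\overline{\Delta_n}$, then $\varrho(\alpha_mw_m,w_n)<2$ for some $\alpha_m\in\Gamma$. The maps $A_n\circ\alpha_m\circ h^m$ on $\gamma$ are $1$-Lipschitz for $\varrho$ and take values within distance $L+2$ of $0$. By \eqref{eq:sep}, their mutual uniform distances are at least $\varepsilon$. The Arzel\`a--Ascoli Theorem bounds their number independently of $n$.

\emph{Step 5: proof of} (b).
By Step~1, $\pi_n=\pi\circ A_n^{-1}$ is univalent on a disc $\D(0,r_0)$ independent of $n$. Koebe's Theorem gives $|\pi_n'(0)|\le4\delta_n/r_0$. By \eqref{eq:myr}, $G(z_n,\pi_n(\cdot))=-\ln|B_n|$, where $B_n$ is a Blaschke product whose only zero in $\D(0,r_0)$ is a simple zero at $0$. Moreover, $|B_n|\ge e^{-C_0}$ at the point $A_n(w_{n+1})$, which is within distance $L$ of $0$. By the theorems of Montel and Hurwitz, $\inf_n|B_n'(0)|>0$.

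The function $G(z_n,w)+\ln|w-z_n|$ is harmonic in $U$ and equals $\ln|\pi_n'(0)/B_n'(0)|\le\ln\delta_n+C$ at $z_n$. Therefore the mean of $G(z_n,\cdot)$ over $\bd\Delta_n$ is bounded. Harnack's inequality in $\D(z_n,\delta_n)\setminus\{z_n\}$ bounds $G(z_n,\cdot)$ on $\bd\Delta_n$, and the maximum principle gives (b).
\end{proof}

Next we show that a fixed proportion of the points of the orbit see disjoint parts of the boundary.

\begin{lem}\label{lem:private}
There is $c_1>0$ with the following property. Every finite set $I\subset\N$ has a subset $J$ with $\#J\ge c_1\#I$, for which there are pairwise disjoint Borel sets $E_j\subset\bd U$, $j\in J$, satisfying $\omega(z_j,E_j)\ge c_1$.
\end{lem}

\begin{proof}
Write $\omega_n=\omega(z_n,\cdot)$ and $K=e^{2C_1}$. Comparing the means of $G(z_n,\cdot)$ over two circles centred at $z_n$, we obtain from Jensen's formula and Lemma~\ref{lem:local}(b) that
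\[
\int_{\delta_n/2}^{K\delta_n}\big(1-\omega_n(\D(z_n,t))\big)\frac{dt}t\le C_1.
\]
Hence $\omega_n(\D(z_n,K\delta_n))\ge1/2$. So there is a half-open dyadic square $S_n$ of side $l_n\in(\delta_n/2,\delta_n]$, meeting $\D(z_n,K\delta_n)$, with $\omega_n(S_n)\ge2c$, where $c>0$ depends only on $K$. For $\zeta\in\bd U$ the disc $\D(\zeta,\delta_n/2)$ misses $\Delta_n$. By \eqref{eq:jensen} and Lemma~\ref{lem:local}(b), there is therefore an integer $q\ge1$, independent of $n$, such that $\omega_n(S)\le c$ for every square $S$ of side at most $2^{-q}l_n$.

A given square $S$ of side $l$ equals $S_n$ for a bounded number of indices $n$. Indeed, the corresponding points $z_n$ lie within distance $2Kl$ of $S$, and by Lemma~\ref{lem:local}(a) any set of diameter $l/2$ contains at most $N$ of them. Thus a fixed proportion $I'$ of $I$ can be chosen so that the squares $S_n$, $n\in I'$, are distinct and the numbers $\log_2l_n$ are congruent modulo $q$.

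Ordered by inclusion, these squares form a finite forest, in which the children of a square are the maximal squares of the family properly contained in it. A finite forest has fewer vertices with two or more children than leaves. So the set $J$ of those $j\in I'$ for which $S_j$ has at most one child satisfies $\#J\ge\#I'/2$. Let $E_j$ be $S_j\cap\bd U$ with the child of $S_j$, if any, removed. These sets are pairwise disjoint, and $\omega_j(E_j)\ge2c-c=c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $G^*=\min(G,1)$ and let $J$, $E_j$ be as in Lemma~\ref{lem:private}. By Harnack's inequality, $\omega(\cdot,E_j)\ge c_1/3$ on $\overline{\Delta_j}$. Lemma~\ref{lem:local}(b) and the maximum principle give $G^*(z_j,w)\le C\omega(w,E_j)$ for all $w\in U$. As the sets $E_j$ are disjoint,
\[
\sum_{j\in J}G^*(z_j,w)\le C\qquad\text{for }w\in U.
\]
Apply this with $I=\{n,\dots,n+l-1\}$. By \eqref{eq:sub},
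\[
c_1l\sum_{k=1}^lG^*(z_n,z_{n+k})\le\sum_{j\in J}\sum_{k=1}^lG^*(z_j,z_{j+k})\le\sum_{i=n+1}^{n+2l}\sum_{j\in J}G^*(z_j,z_i)\le2lC.
\]
Let $l\to\infty$ and note that $G^*(z_{n-k},z_n)\le G^*(z_n,z_{n+k})$, again by \eqref{eq:sub}. We obtain
\begin{equation}\label{eq:orbit}
\sup_n\sum_{m=0}^\infty G^*(z_m,z_n)<\infty.
\end{equation}

Now let $I$ be any finite set and let $w\in\bd\Delta_n$ lie outside $\bigcup_{m\in I}\Delta_m$. For $m\in I$ we have $G(z_m,w)\le C_1$. If $|z_m-z_n|\ge3\delta_n/4$, then also $G(z_m,w)\le5G(z_m,z_n)$ by Harnack's inequality. Otherwise $G(z_m,z_n)\ge\ln(4/3)$. In both cases $G(z_m,w)\le CG^*(z_m,z_n)$. By \eqref{eq:orbit}, the sum $\sum_{m\in I}G(z_m,\cdot)$ is bounded on the boundary of $\bigcup_{m\in I}\Delta_m$ by a constant independent of $I$. The maximum principle completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Fix $R>0$. Since $z_n\to\infty$ and $\delta_n\le|z_n|+C$, the discs $\Delta_n$, $n\ge n_0$, miss $\D(0,2R)$. By Proposition~\ref{prop:main}, the non-negative subharmonic functions $\sum_{n=n_0}^{n_1}G(z_n,\cdot)$ are uniformly bounded in $\D(0,2R)$. Hence \eqref{eq:jensen} yields
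\[
\sum_{n\ge n_0}\omega(z_n,\cD(0,R))<\infty.
\]
By \eqref{eq:inv}, this is the first assertion. By the Borel--Cantelli Lemma, almost every boundary orbit visits each of the discs $\cD(0,R)$, $R\in\N$, only finitely often.
\end{proof}

\begin{proof}[Proof of Theorem~B]
In view of Theorem~A, the assertion is unaffected by a translation, so we may assume $0\in\bd U$. Then $\Delta_n\subset\{|z_n|/2\le|w|\le2|z_n|\}$, and every circle centred at $0$ meets $\C\setminus U$. Let $R>0$, $t\ge8$, and let $u$ be a finite sum of the functions $G(z_n,\cdot)$ with $|z_n|\ge tR$. It is subharmonic and at most $C$ in $\D(0,tR/2)$, and it vanishes outside $U$. By \eqref{eq:beur}, $u\le Ct^{-1/2}$ in $\D(0,2R)$. Using \eqref{eq:jensen}, and then repeating the argument in the coordinate $1/w$, we get
\[
\sum_{|z_n|\ge tR}\omega(z_n,\{|\zeta|\le R\})+\sum_{|z_n|\le R/t}\omega(z_n,\{|\zeta|\ge R\})\le Ct^{-1/2}.
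\]
Fix $\beta>2$ and take $R=e^j$, $t=j^\beta$. By \eqref{eq:inv} and the Borel--Cantelli Lemma, for almost every $\zeta$, all large $j$ and all $n$,
\[
|z_n|\ge j^\beta e^j\ \Rightarrow\ |f^n(\zeta)|>e^j,\qquad|z_n|\le j^{-\beta}e^j\ \Rightarrow\ |f^n(\zeta)|<e^j.
\]
For large $n$, use the largest $j$ satisfying the first premise and the smallest large $j$ satisfying the second. Both are asymptotic to $\ln|z_n|$, so the upper limit in the theorem is at most $\beta$. Now let $\beta\to2$ along a sequence.
\end{proof}

\section{Proof of Theorem~C}

The map will be close to $4z$ on a left half-plane and to a small translation on a right one. Thin bridges between the half-planes, pulled back towards a repelling fixed point, produce infinitely many channels of $U$ which enter $\D$. Long stretches of translation force boundary orbits to visit these channels. Between the stretches we almost stop the interior orbit, which keeps the hyperbolic step large for as long as we wish.

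\subsection*{The model}
Write $z=x+iy$ and fix $\eta=10^{-5}$, $\theta=\eta^2/100$. For $k\ge1$ let
\[
\zeta_k=1+10^ki,\qquad s_k=4\zeta_k,\qquad I_k=[\zeta_k,s_k-1],
\]
and set
\[
P=\{x\le1\},\qquad Q=\{x\ge10\}\cup\bigcup_{k\text{ even}}\{x\ge3,\ \big||y|-4\cdot10^k\big|\le2\}.
\]
For even $k$ the segment $I_k$ joins $P$ to $Q$; we call it a \emph{bridge}. For odd $k$ let
\begin{gather*}
D_k=\cD(s_k,1),\qquad Z_k=\{5\le x\le7,\ 3\cdot10^k\le y\le6\cdot10^k\},\\
p_k=s_k+4,\qquad T_k=[s_k+3,p_k),\qquad T_k'=[s_k+3,s_k+7/2].
\end{gather*}
We call $I_k\cup D_k\cup Z_k\cup T_k'$ a \emph{chain}. Its consecutive pieces meet at single points, it meets $P$ only at $\zeta_k$, and it misses $Q$. Let $E$ be the union of $P$, $Q$, the bridges, the chains and their reflections in the real axis. Define $E_0$ in the same way, but without the segments $T_k'$. The components of $\C\setminus E$ are bounded, form a locally finite family, and each contains some $p_k$ or $\overline{p_k}$. Also $\dist(p_k,E_0)=1$.

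Define $F$ on $E$ by the symmetry $F(\bar z)=\overline{F(z)}$ and
\[
F(z)=\begin{cases}4z&\text{on }P,\\ z+\eta&\text{on }Q,\\ s_k&\text{on }I_k\cup D_k,\ k\text{ odd},\\ s_k-4(z-s_k-1)&\text{on }Z_k\cup T_k',\ k\text{ odd},\end{cases}
\]
and let $F$ map each bridge $I_k$ affinely onto $[s_k,s_k-1+\eta]$, with $F(\zeta_k)=s_k$. Then $F$ is continuous on $E$ and holomorphic in its interior.

\begin{lem}\label{lem:f0}
There is a real meromorphic function $f_0$, with no poles other than $p_k,\overline{p_k}$, such that $|f_0-F|\le\theta/2$ on $E_0$ and $\Re f_0\le-4+\theta$ on every $T_k$.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:approx}(a), there is an entire $F_0$ with $|F_0-F|<\theta/8$ on $P\cup Q$. List the bridges, the chains and their reflections as $X_1,X_2,\dots$. Modify $F-F_0$ on the segment $I_k$ (or its reflection) in $X_j$ by an affine function of modulus less than $\theta/8$, so as to get a continuous function $e_j$ on $X_j$ which vanishes on $X_j\cap(P\cup Q)$. Let $K_j$ be the complement in $\clC$ of the one or two components of $\C\setminus E$ adjacent to $X_j$, and extend $e_j$ by zero to $K_j$. Theorem~\ref{thm:approx}(b) gives a rational function $H_j$, with poles among the points $p_k,\overline{p_k}$, such that $|H_j-e_j|<2^{-j}\theta/8$ on $K_j$.

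Each compact subset of $\C$ lies in $K_j\setminus X_j$ for large $j$. So $f_1=F_0+\sum_jH_j$ is meromorphic, and $|f_1-F|\le\theta/4$ on $E$. Replacing $f_1$ by $(f_1(z)+\overline{f_1(\bar z)})/2$, we may assume that it is real. Set
\[
f_0(z)=f_1(z)-\sum_{k\text{ odd}}\left[\Big(\frac{3/4}{p_k-z}\Big)^{m_k}+\Big(\frac{3/4}{\overline{p_k}-z}\Big)^{m_k}\right].
\]
Choose the integers $m_k$ so large that $\sum_k2(3/4)^{m_k}\le\theta/4$, and that the first term in the $k$-th bracket, which is positive on $T_k$, exceeds $|f_1|+5$ on $T_k\setminus T_k'$. The latter is possible because $0<p_k-z<1/2$ there and $f_1$ has at most a pole at $p_k$. Since $\Re F\le-4$ on $T_k'$, the lemma follows.
\end{proof}

\subsection*{A family of maps}
From now on $f_0$ is fixed. We consider the real meromorphic maps
\begin{equation}\label{eq:family}
f(z)=f_0(z)-\eta\sum_{j=1}^\infty t_j\,b(z/q_j),\qquad b(z)=\frac{4z}{(1+z)^2},
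\end{equation}
where $t_j\in[0,2]$, $q_1\ge100$ and $q_{j+1}\ge2q_j$. Put $v(z)=f(z)-z$ and $W=\{x\ge-10-|y|\}$. For $z\in W$ and $q\ge100$ we have $|z+q|\ge0.3(|z|+q)$, so $|b(z/q)|\le45\min(|z|/q,q/|z|)$. Hence $|f-f_0|\le360\eta<0.004$ on $W$, and
\begin{equation}\label{eq:rough}
|f-F|\le0.01\text{ on }E_0\cap W,\qquad|v|\le0.01\text{ on }Q,\qquad\Re f\le-3.9\text{ on }T_k.
\end{equation}
In particular $f$ is transcendental. Moreover, with $\kappa=720\eta/\theta$,
\begin{equation}\label{eq:fine}
\eta\sum_{j:\ q_j\notin[|z|/\kappa,\,\kappa|z|]}t_j|b(z/q_j)|\le\theta/2\qquad\text{for }z\in W.
\end{equation}
For real $x\ge100$, Cauchy's estimates give
\begin{equation}\label{eq:cauchy}
|v'|\le1/2\quad\text{and}\quad|f''|\le1/(8x^2)\qquad\text{on }\D(x,x/2).
\end{equation}
We call $f$ \emph{admissible} if $v>0$ on $[100,\infty)$.

\begin{lem}\label{lem:disc}
An admissible map $f$ has an invariant Baker domain $U$ containing the discs $\D(x,xv(x))$, $x\ge100$.
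\end{lem}

\begin{proof}
Let $z\in\D(x,xv(x))$ and write $x_n=f^n(x)$, $z_n=f^n(z)$, $d_n=x_{n+1}-x_n$ and $u_n=|z_n-x_n|/d_n$. Then $x_n$ increases to $\infty$ and $u_0<x$. Suppose that $u_j\le2x$ for $j\le n$, so that $z_j\in\D(x_j,x_j/2)$. We have $u_{j+1}=u_j|f[z_j,x_j]|/f[x_{j+1},x_j]$, where the brackets denote difference quotients. By \eqref{eq:cauchy}, the denominator is at least $1/2$, and the two quotients differ by at most $|z_j-x_{j+1}|/(16x_j^2)$. Thus
\[
u_{j+1}\le u_j\Big(1+\frac{3xd_j}{8x_j^2}\Big).
\]
Since $\sum_jd_j/x_j^2\le1.01/x$, we get $u_{n+1}\le e^{0.4}u_0\le2x$. So $|z_n-x_n|\le x/50$ for all $n$, and $f^n\to\infty$ uniformly on the disc.
\end{proof}

By \eqref{eq:rough} and Rouch\'e's Theorem, $f$ has an inverse branch $\psi$ on $\{-20<x<3.9\}$ with $|\psi(w)-w/4|\le0.0025$. It maps the strip $S=\{-10\le x\le3.8\}$ into itself, and $|\psi'|\le1/2$ on $S$. So $\psi$ has a real fixed point $a$, which is repelling for $f$, and
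\[
\psi^n(w)\to a,\qquad|\psi^n(w)-4^{-n}w|<0.01\qquad\text{for }w\in S.
\]
In particular $|a|\le0.01$ and $a\notin U$. Define
\begin{gather*}
w_0=-7/2+7i,\qquad\gamma_0=[\psi(w_0),w_0],\\
w_k=s_k-1/2,\qquad\gamma_k=[\psi(w_k),\zeta_k]\cup I_k\cup[s_k-1,w_k]\quad(k\ge1).
\end{gather*}
Then $\hat\gamma_k=\{a\}\cup\bigcup_{n\ge0}\psi^n(\gamma_k)$ is a curve from $a$ to $w_k$ in the strip $\{|x|\le7/2\}$. If $\gamma_k$ misses $U$, then so does $\hat\gamma_k$. If $\gamma_k\subset U$, then $\hat\gamma_k\setminus\{a\}$ is a connected subset of the Fatou set, and so lies in $U$. Note also that
\begin{equation}\label{eq:first}
f([\psi(w_k),\zeta_k])\subset\D(s_k,0.6)\qquad\text{for }k\ge1.
\end{equation}

\begin{lem}\label{lem:sc}
If $f$ is admissible, then $U$ is simply connected.
\end{lem}

\begin{proof}
Let $Y$ be the component of $\clC\setminus U$ containing $\infty$. We first show that $Y$ contains all the poles of $f$.

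The functions $(f^{n+1}-a)/(f^n-a)$ omit $0,1,\infty$ in $U$ and tend to $1$ on $[100,\infty)$. By the theorems of Montel and Vitali, they tend to $1$ throughout $U$. On the other hand, let $z$ lie on $\gamma_0$ or on the ray $w_0+i[0,\infty)$. Then $\D(z,0.01)$ lies in the sector $\{-y<x<0\}\subset P\cap W$. By induction $|f^n(z)-4^nz|\le0.01(4^n-1)/3$, so the above ratio tends to $4$ and $z\notin U$. Hence $\hat\gamma_0$, the ray and their reflections form a curve in $\{|x|\le7/2\}$ which misses $U$ and joins the two ends of this strip. It follows that $Y$ contains $\hat\gamma_0$ and the half-plane $\{x\le-7/2\}$, and in particular the points $-q_j$.

Let $k$ be odd. By \eqref{eq:rough} and \eqref{eq:first}, $f(\gamma_k\cup D_k)\subset D_k$. So these points have bounded orbits, and $\hat\gamma_k\cup D_k\subset Y$. The curve
\[
\beta=\hat\gamma_k\cup\hat\gamma_0\cup[w_0,w_0-1/4]\subset Y
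\]
lies in the rectangle $F(Z_k)=\{|x|\le4,\ -4\cdot10^k\le y\le8\cdot10^k\}$, at distance at least $1/4$ from its boundary. By Rouch\'e's Theorem, $f$ has an inverse branch $\psi_k$ near $\beta$ with values in $Z_k$ and $|F(\psi_k(w))-w|\le0.01$. As $F$ is affine on the convex set $Z_k$, \eqref{eq:rough} shows that $f$ maps $[s_k+1,\psi_k(w_k)]$ into $D_k$, and maps $[\psi_k(w_0-1/4),s_k+3]$ and $T_k$ into $\{x\le-7/2\}$. Therefore the connected set
\[
[s_k+1,\psi_k(w_k)]\cup\psi_k(\beta)\cup[\psi_k(w_0-1/4),s_k+3]\cup\overline{T_k}
\]
misses $U$ and joins $D_k$ to $p_k$. So $p_k\in Y$, and $\overline{p_k}\in Y$ by symmetry.

Let $V$ be the interior of a Jordan curve in $U$. Then $V$ misses $Y$, so it contains no pole. The curve $f(\bd V)\subset U$ has winding number zero about each finite point of $Y$, so $f(V)$ misses $Y$ by the argument principle. The domain $\clC\setminus Y$ is the union of $U$ and all such sets $V$, and hence is mapped into itself. By Montel's Theorem it lies in the Fatou set, so it equals $U$.
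\end{proof}

\subsection*{Returns of boundary orbits}
Let $M$ be as in \eqref{eq:beur2}, and let $\mathcal R$ be the set of points $\zeta\in\bd U$ with $|f^j(\zeta)|\le M$ for some $j\ge0$. The next lemma holds for every simply connected invariant Baker domain with $\D\not\subset U$.

\begin{lem}\label{lem:return}
Let $u\in U\cap\D$ and $\sigma_n=\sum_{j=0}^ne^{-\varrho_U(u,f^j(u))}$. If $\sigma_n\ge2m$ for some $n$, then $\omega(f^m(u),\mathcal R)\ge1/(24e^4)$.
\end{lem}

\begin{proof}
Write $\varrho=\varrho_U$. The function $h=\min(G(\cdot,u),1)$ satisfies $e^{-\varrho(\cdot,u)}\le h\le3e^{-\varrho(\cdot,u)}$, and $\varrho(\cdot,u)\le1$ on $\Delta=\{h=1\}$. Let
\[
H=\sum_{i=0}^nh\circ f^i,\qquad K=U\cap\bigcup_{j=0}^nf^{-j}(\Delta).
\]
Suppose that $f^j(z)\in\Delta$ with $j\le n$. For $i\ge j$ we have $\varrho(f^i(z),u)\ge\varrho(f^{i-j}(u),u)-1$. For $i<j$,
\[
\varrho(f^i(z),u)\ge\varrho(f^i(z),f^j(z))-1\ge\varrho(f^j(z),f^{2j-i}(z))-1\ge\varrho(u,f^{j-i}(u))-3.
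\]
Hence $H\le6e^3\sigma_n$ on $K$. By \eqref{eq:inv}, \eqref{eq:beur2} and Harnack's inequality, $\omega(\cdot,\mathcal R)\ge1/(2e)$ on $K$. The bounded function $H$ is harmonic in $U\setminus K$ and tends to zero at all but countably many points of $\bd U$. By the maximum principle, $H\le12e^4\sigma_n\,\omega(\cdot,\mathcal R)$ in $U$. Finally, $H(f^m(u))\ge\sigma_n-m\ge\sigma_n/2$.
\end{proof}

Set $\Lambda=100\kappa/\eta$ and $Q'=\{x\ge10\}\cup\bigcup_{k\text{ even}}\{x\ge3,\ |y-4\cdot10^k|\le1\}$.

\begin{lem}\label{lem:quiet}
Let $f$ be admissible, let $z\in Q'$, $|z|\ge100$, and suppose that no $q_j$ lies in $[|z|/\Lambda,\Lambda|z|]$. Then there are $m\le\Lambda|z|$ and a real $x\ge|z|$ such that $f^m(z)\in U$ and $\varrho_U(f^m(z),x)\le1$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:f0} and \eqref{eq:fine}, $|v(w)-\eta|\le\theta$ for $w\in Q$ with $|z|/2\le|w|\le100|z|/\eta$. While the orbit of $z$ stays in this set, each step moves it to the right by at least $\eta/2$, with slope of modulus at most $\eta/50$. Consequently it does stay there up to the first time $m$ at which $x=\Re f^m(z)\ge10|z|/\eta$, and $m\le\Lambda|z|$. Then $|\Im f^m(z)|\le|z|+\eta x/50\le\eta x/8$, while $\D(x,\eta x/2)\subset U$ by Lemma~\ref{lem:disc}.
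\end{proof}

It is essential that the number $R_k$ below does not depend on the parameters $t_j,q_j$.

\begin{lem}\label{lem:stage}
For every even $k$ there is $R_k\ge10^{k+1}\Lambda$ with the following property. Let $r=10^k$ and let $f$ be an admissible map with no $q_j$ in $[r/\Lambda,R_k]$. Then $U$ contains $\hat\gamma_k\setminus\{a\}$ and the segments $[w_k,2r+4ri]$, $[2r+4ri,2r]$, and there is a real $x\ge r$ with $\omega(x,\mathcal R)\ge1/(24e^5)$.
\end{lem}

\begin{proof}
Let $R\ge10r$, to be chosen later, and suppose that no $q_j$ lies in $[r/\Lambda,\Lambda R]$. By Lemma~\ref{lem:quiet}, the connected set
\[
\Omega=\{x\ge10,\ r\le|z|\le R\}\cup\{3\le x\le10,\ |y-4r|\le1\}
\]
lies in the Fatou set, and hence in $U$. It contains the two segments in the statement. By \eqref{eq:fine} and \eqref{eq:first}, $f(\gamma_k)$ lies in $\Omega$, at distance at least $\eta/2$ from its boundary.

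The function $f_0$ has no poles in $\{x\le7\}$, and $|f-f_0|<1$ on $W$. So $|f'|$ is bounded on the $1/10$-neighbourhood of $\gamma_k$ in terms of $k$ alone. Thus for some $\delta\in(0,1/10)$ depending only on $k$, the $\delta$-neighbourhood $V$ of $\gamma_k$ is mapped into $\Omega$. The set $\bigcup_{n\ge0}\psi^n(V)$ is connected, lies in the Fatou set and contains $w_k\in U$, so it lies in $U$. As $\gamma_k$ has length at most $5r$, the Schwarz--Pick Lemma gives
\[
\varrho_U(\psi^n(w_k),\psi^{n+1}(w_k))\le\varrho_V(w_k,\psi(w_k))\le10r/\delta.
\]
Therefore $u=\psi^{2k+1}(w_k)$ belongs to $U\cap\D$, and $\varrho_U(u,2r)\le A$, where $A$ depends only on $k$. Lemma~\ref{lem:quiet}, applied to $w_k$, yields $m\le m_0=2k+1+5\Lambda r$ and a real $x\ge r$ with $\varrho_U(f^m(u),x)\le1$.

Choose $n$ so that $e^{-2A-1}\sum_{j=0}^n(1+j/r)^{-1}\ge2m_0$. As $R\to\infty$, the hyperbolic distance from $2r$ to $2r+t$ in $\{\Re z>r,\ |z|<R\}\subset\Omega$ tends to $\ln(1+t/r)$, uniformly for $t\in[0,n]$. Since $f^j(2r)\in[2r,2r+j]$, we can fix $R$, depending only on $k$, so that
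\[
\varrho_U(u,f^j(u))\le2A+1+\ln(1+j/r)\qquad\text{for }j\le n.
\]
Then $\sigma_n\ge2m$. Lemma~\ref{lem:return} and Harnack's inequality give the result with $R_k=\Lambda R$.
\end{proof}

\subsection*{Choice of the parameters}

\begin{proof}[Proof of Theorem~C]
We may assume $\varepsilon_n\ge n^{-1/2}$ for $n\ge1$. Let $r_0=100$ and $q_1>\Lambda r_0$. Given $q_j$, choose an even $k_j$ with $r_j=10^{k_j}>\Lambda q_j$, and then $q_{j+1}>R_{k_j}$. Next choose integers $1\le N_1<N_2<\cdots$ such that
\[
\varepsilon_n\le\frac{\eta}{7r_{j+1}}\qquad\text{for }n\ge N_j,
\]
and put $\tau_j=2^{-N_j-2}\eta$.

For $t=(t_i)\in[0,2]^\N$ let $\mu_j(t)$ be the minimum of $v$ on $[r_{j-1},r_j]$. It is continuous in the product topology. By \eqref{eq:fine}, we have $|v(x)-\eta+\eta t_jb(x/q_j)|\le\theta$ on this interval, and $v(r_j)\ge\eta/2$ for all $j\ge0$. Since $b(1)=1$, it follows that $\mu_j(t)>\tau_j$ if $t_j=0$, and $\mu_j(t)<0$ if $t_j=2$. By Schauder's Theorem, the self-map of $[0,2]^\N$ with coordinates
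\[
\max\big(0,\min(2,t_j+\mu_j(t)-\tau_j)\big)
\]
has a fixed point. There $\mu_j(t)=\tau_j$ for every $j$. Let $f$ be the corresponding map \eqref{eq:family}. It is admissible, so it has a simply connected invariant Baker domain $U$. Let $z=x_0=100$, $x_n=f^n(x_0)$ and $\varrho_n=\varrho_U(x_n,x_{n+1})$. By symmetry, $[100,\infty)$ is a hyperbolic geodesic ray in $U$. We normalize the Riemann map so that $\varphi([0,1))=[100,\infty)$; then $p=1$.

\emph{Proof of} (a) \emph{and} (b).
Let $x^*\in[r_{j-1},r_j]$ satisfy $v(x^*)=\tau_j$, and let $x_n\le x^*<x_{n+1}$. By \eqref{eq:cauchy}, $v(x_n)\le2\tau_j$, and $v(x_{i+1})\ge v(x_i)/2$ for all $i$. So $2^{-n-1}\eta\le2\tau_j$, that is, $n\ge N_j$. This shows that $x_{N_j}\le r_j$ for all $j$.

Now let $N_j\le n\le N_{j+1}$. Take $m\ge n$ with $x_m\le r_{j+1}<x_{m+1}$. Then $v(x_m)\ge\frac23v(r_{j+1})\ge\eta/3$. By Koebe's Theorem and $a\notin U$, the hyperbolic density of $U$ at $x\ge100$ is at least $1/(2(x+1))$. Hence
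\[
\varrho_n\ge\varrho_m\ge\frac{\eta}{6(r_{j+1}+2)}\ge\varepsilon_n,\qquad\varrho_U(x_0,x_n)=\sum_{i<n}\varrho_i\ge n\varepsilon_n.
\]
This proves (a) and gives $1-|g^n(0)|\le2e^{-\sqrt n}$ for large $n$. So (b) follows from Theorem~\ref{thm:adm}.

\emph{Almost no boundary point escapes.}
Lemma~\ref{lem:stage} provides arbitrarily large real $x$ with $\omega(x,\mathcal R)\ge1/(24e^5)$. If $x_n\le x<x_{n+1}$, then $\varrho_U(x_n,x)\le1$ by Lemma~\ref{lem:disc}. Thus by \eqref{eq:inv} and Harnack's inequality,
\[
\omega(x_0,f^{-n}(\mathcal R))=\omega(x_n,\mathcal R)\ge1/(24e^6)
\]
for infinitely many $n$. The sets $f^{-n}(\mathcal R)\cap\bd U$ decrease to the set of boundary points whose orbits visit $\cD(0,M)$ infinitely often, which therefore has positive harmonic measure. By Theorem~A, $U$ is of doubly parabolic type. Since the above set is invariant, it has full measure by Theorem~\ref{thm:adm}.

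\emph{Almost no boundary orbit is dense.}
Let $k=k_1$ and $r=r_1$. The curve $\hat\gamma_k$, the two segments from Lemma~\ref{lem:stage} and their reflections form a closed curve $\Sigma$ through $a$, with $\Sigma\setminus\{a\}\subset U$. Since $\hat\gamma_k\subset\{x\le7/2\}$, the curve $\Sigma$ has winding number $\pm1$ about the points of the rectangle
\[
O=\{7/2<x<2r,\ |y|<4r\}.
\]
This rectangle contains $100\in U$ and $s_1\notin U$, so it meets $\bd U$.

The two ends of $\varphi^{-1}(\Sigma\setminus\{a\})$ land at points of $\bd\D$ where $\varphi$ has radial limit $a$ (see \cite[Proposition~2.14 and Corollary~2.17]{Pom92}). The radial limit at $p$ is $\infty$, so for small $\delta>0$ the domain $V=\varphi(\D\cap\D(p,\delta))$ misses $\Sigma$. Being unbounded, it consists of points of winding number zero, so $\overline V\cap O=\emptyset$. By (b), for almost every $\xi\in\bd\D$ we have $f^n(\varphi(\xi))=\varphi(g^n(\xi))\in\overline V$ for all large $n$. Such an orbit has only finitely many points in $O$. As $\bd U$ has no isolated points, the orbit is not dense in $\bd U$.
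\end{proof}

\section{Proof of Proposition~D}

Let $r_k=e^{-k^4}$ and $D_k=\D(-2^k,r_k)$ for $k\ge2$, and define
\[
f(z)=2z+\sum_{k=2}^\infty\frac{r_k^3}{z+2^k}.
\]
For $z,z'$ outside $D=\bigcup_kD_k$ we have
\begin{equation}\label{eq:exp}
|f(z)-2z|\le0.01,\qquad|f(z)-f(z')|\ge\tfrac32|z-z'|.
\end{equation}
In particular, $|2^{-j}f^j(z)-z|\le0.01$ if $z,\dots,f^{j-1}(z)\notin D$.

Let $Y_{k,j}$ be the set of points $z$, $|z|>1$, whose orbit first enters $D$ at time $j$ and does so in $D_k$. Then $Y_{k,j}\subset\D(-2^{k-j},0.02)$, so it is empty for $j>k$. By \eqref{eq:exp}, its diameter is at most $2r_k$. If $z\in Y_{k,k-m}$ and $z'\in Y_{k',k'-m}$ with $k<k'$, then $f^{k-m}(z)$ and $f^{k-m}(z')$ both lie in $\D(-2^k,0.02)$, so $|z-z'|\le(2/3)^{k-m}$. Thus for each $m$ the sets $Y_{k,k-m}$ accumulate at no more than one point as $k\to\infty$. The closure $Y$ of $\bigcup Y_{k,j}$ therefore differs from $\bigcup\overline{Y_{k,j}}$ by a countable set.

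Outside $Y\cup\cD$ the iterates tend uniformly to $\infty$. Hence $f$ has an invariant Baker domain $U\supset(1,\infty)$, and $\bd U\subset Y\cup\cD$. For $x\in[2^k,2^{k+1}]$, $k\ge2$, the poles $-2^k$ and $-2^{k+1}$ lie outside $U$, so
\[
\varrho_U(x,f(x))\ge\varrho_{\C\setminus\{-1,-2\}}(2^{-k}x,2^{-k}f(x))\ge c>0.
\]
So the hyperbolic step along the orbit of any real $x\ge4$ does not tend to zero.

Fix a non-polar compact set $K\subset\C\setminus U$, and let $G_K$ be the Green function of the component of $\clC\setminus K$ containing $U$ and $\infty$. With $\chi$ denoting the chordal distance, there is $R_0\ge4$ such that $|G_K(w,y)+\ln\chi(w,y)|\le C$ for $|w|,|y|\ge R_0$. Let $R$ be large and suppose that $Y_{k,j}$ contains a point $y$ with $|y|>R$. Then $2^k>R-1$. We have $G_K(\cdot,y)\ge k^4/2$ on $\overline{Y_{k,j}}$, while $G_K(x,y)\le Ck$ for all real $x\ge R_0$. As $G_K(\cdot,y)$ is positive and superharmonic in $U$, we get $\omega(x,\overline{Y_{k,j}})\le Ck^{-3}$. Summing over $j\le k$ and over $k$, we obtain
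\[
\omega(x,\{|\zeta|>R\})\le C/\ln R\qquad\text{for all real }x\ge R_0.
\]
By Fatou's Lemma and \eqref{eq:inv},
\[
\omega(R_0,\mathcal I(f))\le\liminf_{n\to\infty}\omega(f^n(R_0),\{|\zeta|>R\})\le C/\ln R.
\]
Letting $R\to\infty$ completes the proof.\qed

\end{document}
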